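\documentclass[10pt]{amsart}

\title[A short proof of the Santos--Seidel bound]
      {A short proof of the Santos--Seidel bound on the\\
       number of triangulations of a planar point set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Santos and Seidel that a planar
set with $v$ interior and $b$ boundary points has at most
$59^v\,7^b/\binom{v+b+6}{6}$ triangulations. The geometric analysis of
the ways of inserting a point is replaced by a code of at most three
small integers, which serves for interior and boundary points alike.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a set of $n$ points in the plane, not all on a line. A
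triangulation of $A$ is an edge-to-edge tiling of $\conv(A)$ by
triangles, with $A$ as its set of vertices. As usual, we identify
triangulations with maximal non-crossing straight-line graphs on $A$. We
write $\tr(A)$ for their number.

Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS} showed that
$\tr(A)$ is at most exponential in $n$. The base was lowered in
\cite{Sm}, \cite{Se} and \cite{DS}, and then by Santos and Seidel, who
proved the following.

\begin{theorem}[Santos and Seidel \cite{SaSe}]
\label{thm:main}
If $v$ points of $A$ lie in the interior of $\conv(A)$ and $b$ lie on
its boundary, then
\[
\tr(A)\le \frac{59^v\cdot 7^b}{\binom{v+b+6}{6}}.
\]
\end{theorem}

Section~\ref{sec:proof} contains a complete proof. The plan of deleting
one point at a time is that of \cite{SaSe}, and so are the weights given
to the points. What we simplify is the main step, the count of the ways
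of putting a point back. It is done here by one injection, with no use
of visibility, trees or Catalan numbers. Section~\ref{sec:review}
compares this with the earlier proofs and with the later bounds.

\section{Proof of the bound}
\label{sec:proof}

We may suppose that no three points of $A$ are collinear. Indeed, bend
the sides of $\conv(A)$ slightly outwards, so that all $b$ boundary
points become vertices, and then perturb all the points generically. If
the moves are small enough, $v$ and $b$ do not change and every
triangulation remains a triangulation.

Let $t(p,T)$ be the number of triangles of a triangulation $T$ that are
incident to the point $p$. The \emph{charge} of $p$ in $T$ is
\[
\ch(p,T)=
\begin{cases}
7-t(p,T) & \text{if $p$ is an interior point,}\\
4-t(p,T) & \text{if $p$ is a boundary point.}
\end{cases}
\]

\begin{lemma}
\label{lemma:charge}
Every triangulation of $A$ has $2v+b-2$ triangles, and its charges add
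up to $n+6$.
\end{lemma}

\begin{proof}
The angles of the triangles add up to $2\pi v+(b-2)\pi$, which gives the
first claim. The total charge is therefore $7v+4b-3(2v+b-2)=n+6$.
\end{proof}

Let $n\ge4$ and fix $p\in A$. Given a triangulation $S$ of
$A\setminus\{p\}$, add to it all the segments from $p$ to other points
of $A$ that cross no edge of $S$. The resulting graph is non-crossing
and maximal, so it is a triangulation $S^+$ of $A$. Put $m(S)=t(p,S^+)$.
Always $m(S)\ge1$. If $p$ is an interior point, then it lies inside a
triangle of $S$, and $m(S)=3$.

\begin{lemma}
\label{lemma:code}
There is an injective map that assigns to each triangulation $T$ of $A$
a \emph{code} $(S;a_1,\dots,a_j)$, where $S$ is a triangulation of
$A\setminus\{p\}$, the length is $j=t(p,T)-m(S)\ge0$, and the $a_i$ are
integers with
\begin{equation}
\label{eq:code}
1\le a_1<\dots<a_j,\qquad a_i\le m(S)+2(i-1).
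\end{equation}
\end{lemma}

\begin{proof}
Complete the edges of $T$ not incident to $p$, in any way, to a
triangulation $S$ of $A\setminus\{p\}$, and let $m=m(S)$. A triangle of
$T$ not incident to $p$ has its sides in $S^+$ and no point of $A$
inside, so it is also a triangle of $S^+$. Let $H$ be the set of the
remaining triangles of $S^+$. It includes the $m$ triangles of $S^+$ at
$p$, and $|H|=t(p,T)$ because $T$ and $S^+$ have equally many triangles.
Moreover, $H$ tiles the polygon formed by the triangles of $T$ at $p$.
Hence $H$ is connected through common sides, and $T$ is recovered from
$S^+$ and $H$ by erasing the inside of this polygon and joining $p$ to
its vertices. It remains to encode $H$.

Mark the $m$ triangles of $S^+$ at $p$, and label their sides opposite
to $p$ with $1,\dots,m$. Then, for $i=1,\dots,j$:
\begin{quote}
let $a_i$ be the least label on a side of an unmarked triangle of $H$;
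mark that triangle, and give the next two unused labels to its other two
sides.
\end{quote}
Labels given at the same time follow a fixed order of all segments, and
an edge may be labelled twice. Each step is possible: by connectivity
some unmarked triangle of $H$ shares a side with a marked one, and all
sides of marked triangles that are not incident to $p$ have labels.

Before step $i$ there are $m+2(i-1)$ labels. After it, no label up to
$a_i$ lies on an unmarked triangle of $H$, so $a_{i+1}>a_i$. This proves
\eqref{eq:code}. Finally, the marking can be replayed from the code
alone, since step $i$ marks the only unmarked triangle of $S^+$ with a
side labelled $a_i$. So the code determines $H$, and hence $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $p$ and $S$, and add up $\ch(p,T)$ over all $T$ whose code begins
with $S$. For an upper bound we need only the positive terms.

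If $p$ is interior, then $m(S)=3$ and the charge is $4-j$. For
$j=0,1,2,3$ the numbers of sequences satisfying \eqref{eq:code} are
\[
1,\qquad 3,\qquad \tbinom52-1=9,\qquad \tbinom73-7=28,
\]
where we have excluded the pair $(4,5)$, the triples $(4,5,6)$ and
$(4,5,7)$, and the five triples $(a,6,7)$. So the sum is at most
$4\cdot1+3\cdot3+2\cdot9+1\cdot28=59$.

If $p$ is on the boundary, the charge is $4-m(S)-j$. For $m(S)=1$ the
sequences with positive charge are $(\,)$, $(1)$, $(1,2)$ and $(1,3)$,
and the sum is at most $3+2+1+1=7$. For $m(S)=2$ it is at most $2+1+1$,
and for $m(S)\ge3$ it is at most $1$.

Put $c_p=59$ for interior points and $c_p=7$ for boundary points.
Summing over all $S$ and $p$ and using Lemma~\ref{lemma:charge}, we get
for $n\ge4$
\begin{equation}
\label{eq:rec}
(n+6)\tr(A)=\sum_{p\in A}\sum_T\ch(p,T)
\le\sum_{p\in A}c_p\,\tr(A\setminus\{p\}).
\end{equation}

Now let $w(A)=59^v\,7^b$. Deleting a point never turns a boundary point
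into an interior one, so $c_p\,w(A\setminus\{p\})\le w(A)$. For $n=3$
the theorem says that $1\le343/84$. For $n\ge4$, inequality
\eqref{eq:rec} and induction on $n$ give
\[
\tr(A)\le\frac{n}{n+6}\cdot\frac{w(A)}{\binom{n+5}{6}}
=\frac{w(A)}{\binom{n+6}{6}}.
\qedhere
\]
\end{proof}

\begin{remark}\rm
A sequence satisfying \eqref{eq:code} need not be the code of anything.
It may lead out of $\conv(A)$, or back to a marked triangle, or to a
vertex that $p$ cannot see. The proof never has to decide which
sequences occur, and this is why it needs so little geometry.
\end{remark}

\section{Earlier proofs and later bounds}
\label{sec:review}

The charges, the numbers $1,3,9,28$ and the binomial denominator all
come from \cite{SaSe}. There, the insertions of an interior point are
first described exactly, as star-shaped unions of triangles visible from
the point. The visible triangles are shown to form a forest in the dual
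graph. One component is embedded in an infinite tree, whose subtrees are
counted, after an edge contraction, by a difference of Catalan numbers.
A boundary point calls for a second count, of binary trees with a right
spine of given length. Lemma~\ref{lemma:code} and the short lists of
sequences above replace all of these steps.

The ingredients of that lemma have precedents too. The triangulation
$S^+$ is used in \cite{SaSe} for boundary points, and by Sharir and
Welzl \cite{ShWe} for interior points; the language of charges is also
theirs. Numbering the exits of a growing region is a standard way of
encoding connected sets, which goes back at least to Eden's bound on the
number of polyominoes \cite{Ed}.

In terms of $n$ alone, Theorem~\ref{thm:main} has been improved:
\begin{itemize}
\item to $43^n$ by Sharir and Welzl \cite{ShWe};
\item to $30^n$ by Sharir and Sheffer \cite{ShSh}, who on the way
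  rederive $59^n$, referring to \cite{SaSe} for the count of insertions;
\item to $O((300/11)^n)$ by Gabrielsson, Sheffer and Sober\'on
  \cite{GSS}, using constrained Delaunay triangulations.
\end{itemize}
These proofs keep the tree of visible triangles and analyse it more
closely. They also enclose $A$ in a large triangle, so that all its
points count as interior. The resulting bounds therefore do not contain
Theorem~\ref{thm:main}, which gives less than $21^n$ when half of the
points are on the boundary. In the other direction, there are sets with
$\Omega(9.08^n)$ triangulations \cite{RW}. The present note does not
narrow this gap.

\end{document}
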